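\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{hyp}[theo]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\pG}{\mathbb{G}}
\newcommand{\bb}{\beta_{SNR}}
\newcommand{\bc}{\beta_{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Law}{\operatorname{Law}}
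\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Top}{\operatorname{Top}}

\title[Mismatched estimation at sublinear rank]{Estimating matrices of sublinear rank with mismatched prior and noise: a Parisi formula and the mixing of factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the limiting free energy of symmetric matrix factorization in Gaussian noise when the prior, the noise level and the temperature are misspecified and the rank grows at any rate $o(N)$. The priors are symmetric and the assumed rank is at most the true one. The limit is a scalar Parisi formula, maximized over a new order parameter that records which linear combination of the true factors each estimated factor follows. Away from the Bayes-optimal setting, growing rank need not behave like rank one: a wrong prior can make the posterior correlate with the span of the factors and with none of them individually, however strong the signal. The formula extends to general channels for ranks $o(\sqrt N)$, and the exponent $1/2$ is sharp.
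\end{abstract}

\maketitle

\section{Introduction}

Many tasks in statistics and machine learning amount to recovering the factors of a matrix from noisy observations of its entries. In the model studied here, a signal $X^0\in\R^{N\times M_0}$ has independent entries and one observes a noisy version of $X^0(X^0)^{\mathsf T}/\sqrt N$. The columns of $X^0$ are the factors. The statistician chooses a prior and a likelihood for an $N\times M$ matrix $X$, and then either forms the posterior or maximizes it. Sparse PCA and community detection are problems of this kind, and the number of factors is often large.

In the \emph{Bayes-optimal} case the chosen model is the true one. For fixed rank the free energy is then given by a replica symmetric formula \cite{LM}. It was conjectured in \cite{PBM} that every rank $o(N)$ behaves like rank one. A matrix-valued formula for ranks $o(N^{1/20})$ follows from \cite{Reeves}. Barbier, Ko and Rahman \cite{BKR} proved the rank-one formula for ranks $o(\sqrt{\log N})$, under hypotheses on the phase diagram. Ranks proportional to $N$ behave differently \cite{BCKO}.

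When the model is \emph{mismatched}, the Nishimori identity is lost and replica symmetry can break. Guionnet, Ko, Krzakala and Zdeborov\'a \cite{GKKZ} solved the rank-one problem with a Parisi formula and a large deviation principle for the overlaps, and raised the question of higher rank. Chen and Issa \cite{CI} proved a formula that covers every fixed rank. Its order parameter is a path of $M\times M$ matrices, and it gives no information when $M$ grows with $N$. The growing-rank mismatched problem is mentioned as a target in \cite{BKR}.

We solve this problem in the whole sublinear regime, for symmetric priors and $M\le M_0$. Our results are as follows.
\begin{itemize}
\item Theorem~\ref{thm:main} gives the limit of the free energy for $M\le M_0=o(N)$, at every temperature. It is the largest \emph{rank-one} mismatched free energy obtained by replacing the true prior with the law of a normalized linear combination of independent samples from it.
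\item Theorem~\ref{thm:overlap} shows that the maximizing combinations describe the overlaps between the estimated and true factors. Corollary~\ref{cor:mse} gives the mean-square error.
\item Theorem~\ref{thm:mix} identifies the maximizers in three cases. With a matched model, or with Rademacher priors at any temperature, each estimated factor follows a single true factor and the rank-one formula holds. With a Rademacher prior used on a spike-and-slab signal, the estimated factors are delocalized mixtures and the rank-one formula is false.
\item Theorem~\ref{thm:univ} extends the formula to general channels and likelihoods when $M_0=o(\sqrt N)$.
\end{itemize}

Other mismatched problems of fixed rank are solved in \cite{CCM,PM,BHMS,Niu}, and non-convex vector spin glasses of fixed dimension in \cite{CHI}. Rotationally invariant priors can be treated at sublinear rank with spherical integrals \cite{HK}, but such priors cannot tell a factor from a mixture of factors. To our knowledge, no limit was known for a mismatched problem of growing rank without this invariance. The mixtures we find resemble the mixture states of the Hopfield model \cite{AGS}, and the failure of independent component analysis under a badly chosen source model \cite{Cardoso}.

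The main difficulty is the lower bound. The likelihood couples the estimated factors by penalizing their overlaps. We must therefore produce $M$ nearly optimal configurations of one spin glass whose squared overlaps with one another sum to $o(M)$. Pairwise overlaps that merely tend to zero, as in the constructions of exponentially many peaks in \cite{CHL,AC}, are not enough. A related problem arises for the lower tail of spherical models in \cite{HS}. The usual route through the Ghirlanda--Guerra identities gives no control that is uniform in $M$.

We use three steps instead. First we prove chaos in the external field at an exponential rate, following the method of Talagrand and W.-K.~Chen \cite{Tal,WKChen}. Next we show that this rate forces a Gibbs sample to avoid \emph{every} subspace of dimension $o(N)$, even one that depends on the noise. Linear programming duality then lets us make the sample almost exactly orthogonal to the subspace by changing a small fraction of its signs. Finally, a signed hypercube matrix, the one used in \cite{Huang}, packs $M_0$ mixtures into $M_0$ factors so that they do not interfere. None of these steps needs a rate of convergence in the Parisi formula, and this is why all ranks $o(N)$ are reached.

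Section~\ref{sec:setting} states the results. Section~\ref{sec:univ} treats universality, Section~\ref{sec:upper} the upper bound and Section~\ref{sec:lower} the lower bound. The main theorems are deduced in Sections~\ref{sec:proofmain} and~\ref{sec:proofmix}.

\section{Setting and main theorems}\label{sec:setting}

The signal $X^0\in\R^{N\times M_0}$ has i.i.d.\ entries of law $\pP_0$. The statistician assumes that $X\in\R^{N\times M}$ has i.i.d.\ entries of law $\pP_X$. We write $X_i$ for the rows and $x^a$ for the columns of $X$, and $d\pP_X$ for the product measure in whatever dimension is needed. The Euclidean norm is $|\cdot|$, the operator norm is $\|\cdot\|$ and the Frobenius norm is $\|\cdot\|_F$. The following two hypotheses are in force unless we say otherwise.

\begin{hyp}[Priors]\label{hyp:prior}
$\pP_X$ is symmetric, supported in $[-C,C]$, and different from $\delta_0$. $\pP_0$ is symmetric and sub-Gaussian, with variance $\rho>0$.
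\end{hyp}

\begin{hyp}[Ranks]\label{hyp:rank}
$1\le M\le M_0$, $M_0\to\infty$ and $M_0/N\to0$.
\end{hyp}

Let $(W_{ij})_{i,j\le N}$ be independent standard Gaussians, independent of $X^0$. Fix $\bar\beta=(\beta,\bb,\bc)$ with $\beta>0$, $\bb>0$ and $\bc\le0$. The Hamiltonian is the higher-rank version of the one in \cite{GKKZ}:
\begin{equation}\label{eq:H}
H_N(X)=\frac{\beta}{\sqrt{2N}}\sum_{i,j\le N}W_{ij}\,X_i\cdot X_j+\frac{\bb}{2N}\|X^{\mathsf T}X^0\|_F^2+\frac{\bc}{4N}\|X^{\mathsf T}X\|_F^2 .
\end{equation}
Suppose that the data are $\sqrt{\theta_0/N}\,X^0(X^0)^{\mathsf T}+(W+W^{\mathsf T})/\sqrt2$ and that the assumed signal strength is $\theta$. Then \eqref{eq:H} is the assumed log-likelihood ratio, with $\bar\beta=(\sqrt\theta,\sqrt{\theta\theta_0},-\theta)$. Tempering the likelihood multiplies $\bar\beta$ by a constant. We set
\[
Z_N=\int e^{H_N(X)}\,d\pP_X,\qquad F_N(\bar\beta)=\frac1{NM}\log Z_N,
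\]
and we write $\pG_N$ for the Gibbs measure and $\langle\cdot\rangle$ for its average. The overlaps are
\[
R_{a,b}=\frac{x^a\cdot x^b}{N},\qquad m(x)=\frac1N(X^0)^{\mathsf T}x\in\R^{M_0}\quad(x\in\R^N).
\]

\subsection{Main results}
We begin with the one-column functional. Let $\mu$ be a probability measure on an interval $[0,D]$, let $\zeta(t)=\mu([0,t])$, and let $\lambda\in\R$. Denote by $\Phi=\Phi_{\mu,\lambda}$ the solution of the Parisi equation
\begin{equation}\label{eq:pde}
\partial_t\Phi+\frac{\beta^2}2\big(\Phi''+\zeta(t)(\Phi')^2\big)=0,\qquad
\Phi(D,y)=\log\int e^{yx+(\lambda-\beta^2D/2)x^2}\,d\pP_X(x),
\end{equation}
where primes are derivatives in $y$. Enlarging $D$ does not change $\Phi(0,\cdot)$. For a law $\nu$ on $\R$ with a first moment, put
\begin{gather}
\cP(\mu,\lambda,\nu)=\int\Phi_{\mu,\lambda}(0,h)\,d\nu(h)+\frac{\beta^2}4\int t^2\,d\mu(t),\qquad
\cP(\lambda,\nu)=\inf_\mu\cP(\mu,\lambda,\nu),\notag\\
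\cF(\nu)=\sup_{S\in[0,C^2]}\ \inf_{\lambda\in\R}\Big\{\cP(\lambda,\nu)-\lambda S+\frac{\beta^2+\bc}4S^2\Big\}.\label{eq:F}
\end{gather}
The infimum over $\mu$ runs over compactly supported probability measures on $[0,\infty)$.

The new order parameter lives in
\[
\cU=\Big\{u=(u_k)_{k\ge1}:\ u_1\ge u_2\ge\dots\ge0,\ \sum_k u_k^2\le1\Big\},
\]
which is compact for coordinatewise convergence. Let $\xi_1,\xi_2,\dots$ be i.i.d.\ of law $\pP_0$ and let $z$ be an independent standard Gaussian. For $u\in\cU$ and $r\ge0$, define
\begin{equation}\label{eq:phi}
\xi_u=\sum_ku_k\xi_k+\sqrt{\rho(1-|u|^2)}\,z,\qquad
\varphi(r,u)=\cF\big(\Law(\bb\, r\,\xi_u)\big)-\frac{\bb}2r^2 .
\end{equation}
The point $u=e_1=(1,0,\dots)$ stands for a single factor. The point $u=0$ stands for a mixture in which every factor has negligible weight.

Since $|\Phi'|\le C$, the functional $\cF$ is $C$-Lipschitz for the Wasserstein distance $d_1$. By Lindeberg's central limit theorem, $u\mapsto\Law(\xi_u)$ is $d_1$-continuous. So $\varphi$ is continuous, and $\varphi(r,u)\le\varphi(0,u)+\bb(C\sqrt\rho\, r-r^2/2)$. Hence
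\[
\varphi^*=\varphi^*(\bar\beta)=\max_{r\ge0,\ u\in\cU}\varphi(r,u)
\]
is attained.

\begin{theo}[Limit of the Free Energy]\label{thm:main}
Under Hypotheses~\ref{hyp:prior} and~\ref{hyp:rank}, $\ \E|F_N(\bar\beta)-\varphi^*|\to0$.
\end{theo}

For fixed $u$, the quantity $\max_r\varphi(r,u)$ is the limiting free energy of the rank-one problem of \cite{GKKZ} with true prior $\Law(\xi_u)$; see Remark~\ref{rem:rankone}. So the rank-one formula describes growing rank exactly when $\max_r\varphi(r,e_1)=\varphi^*$.

To a finite vector $m$ we associate $r=|m|$ and the decreasing rearrangement $u$ of $(|m_k|/r)_k$, and we write $\varphi(m)=\varphi(r,u)$. Equivalently,
\[
\varphi(m)=\cF(\nu_m)-\frac\bb2|m|^2,\qquad \nu_m=\Law\Big(\bb\sum_km_k\xi_k\Big).
\]
Finitely supported unit vectors are dense in $\cU$, so $\varphi^*=\sup_m\varphi(m)$. The next result says that most estimated factors have a nearly optimal overlap profile. When $\bc<0$, it also says that they are nearly orthogonal.

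\begin{theo}[Concentration of the Overlaps]\label{thm:overlap}
Let
\[
\cD(X)=\sum_{a\le M}\big(\varphi^*-\varphi(m(x^a))\big)+\frac{|\bc|}4\sum_{a\ne b}R_{a,b}^2\ \ge0 .
\]
Then $M^{-1}\E\langle\cD\rangle\to0$. For every $\eps>0$, with probability tending to one, $\pG_N(\cD\ge\eps M)\le e^{-\eps NM/2}$.
\end{theo}

\begin{coro}[Mean-Square Error]\label{cor:mse}
Let $M=M_0$ and $\bc<0$. If the convex function $\varphi^*$ is differentiable at $\bar\beta$, then
\[
\frac1{MN^2}\E\big\|X^0(X^0)^{\mathsf T}-\langle XX^{\mathsf T}\rangle\big\|_F^2\longrightarrow
\rho^2-4\,\partial_{\bb}\varphi^*+4\,\partial_{\bc}\varphi^*-\frac2\beta\,\partial_\beta\varphi^* .
\]
\end{coro}

To see whether individual factors are recovered, we compare the total squared overlap with the part carried by the best single factor:
\[
\Tot=\frac1M\sum_{a\le M}\sum_{k\le M_0}m_k(x^a)^2,\qquad \Top=\frac1M\sum_{a\le M}\max_{k\le M_0}m_k(x^a)^2 .
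\]

\begin{theo}[Specialization and Mixing]\label{thm:mix}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\pP_X=\pP_0$ and $\beta^2=\bb=-\bc=\theta$. Then $\E\langle\Tot-\Top\rangle\to0$, and
\[
\varphi^*=\max_{r\ge0}\Big\{\psi(\theta r)-\frac{\theta r^2}4\Big\},\qquad
\psi(s)=\E\log\int e^{(\sqrt s z+s\xi_1)x-sx^2/2}\,d\pP_0(x).
\]
\item[(ii)] Let $\pP_X=\pP_0$ be uniform on $\{-1,1\}$. For every $\bar\beta$, we have $\E\langle\Tot-\Top\rangle\to0$ and $\varphi^*=\max_r\varphi(r,e_1)$.
\item[(iii)] Let $\pP_X$ be uniform on $\{-1,1\}$. Let $\pP_0$ be the law of $\sigma z$, where $\sigma\ge0$ is bounded, not constant, and independent of $z$. For every $\bar\beta$, we have $\E\langle\Top\rangle\to0$ and $\varphi^*=\max_r\varphi(r,0)$. If also $\rho\bb>\pi(\beta+\log2)$, then
\[
\liminf_{N\to\infty}\E\langle\Tot\rangle>0\qquad\text{and}\qquad\varphi^*>\max_r\varphi(r,e_1).
\]
\end{enumerate}
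\end{theo}

We turn to general channels. Put $w_{ij}=X_i\cdot X_j/\sqrt N$ and $w^0_{ij}=X^0_i\cdot X_j^0/\sqrt N$. Given $X^0$, the observations $Y_{ij}\sim\pP_{\rm out}(\cdot\mid w^0_{ij})$, $i<j$, are independent. The statistician uses a log-likelihood $g(y,w)$, and the free energy is
\[
F_N(g)=\frac1{NM}\E\log\int\exp\Big(\sum_{i<j}\big(g(Y_{ij},w_{ij})-g(Y_{ij},0)\big)\Big)\,d\pP_X .
\]

\begin{hyp}[Regularity]\label{hyp:g}
$\pP_0$ is supported in $[-C,C]$. The functions $g_1=\partial_wg(\cdot,0)$, $g_2=\partial_w^2g(\cdot,0)$ and $\partial_w^3g$ are bounded. Writing $\E_w$ for the mean under $\pP_{\rm out}(\cdot\mid w)$, we have as $w\to0$
\[
\E_wg_1=\bb w+O(w^2),\qquad \E_wg_1^2=\beta^2+O(|w|),\qquad \E_wg_2=\bc+O(|w|),
\]
with $\beta>0$, $\bb>0$ and $\bc<0$.
\end{hyp}

These three constants are the generalized Fisher informations of \cite{GKKZ}.

\begin{theo}[Universality]\label{thm:univ}
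Under Hypotheses~\ref{hyp:prior}, \ref{hyp:rank} and~\ref{hyp:g}, if $M_0=o(\sqrt N)$ then $F_N(g)\to\varphi^*(\bar\beta)$.
\end{theo}

\subsection{Examples}

\subsubsection{Bayes-optimal estimation} With $M=M_0$, Theorem~\ref{thm:mix}(i) is the rank-one formula conjectured in \cite{PBM,BKR}, for bounded symmetric priors. In our proof, the reason that a single factor beats a mixture is the entropy power inequality.

\subsubsection{Maximum likelihood} If $\pP_X$ has finite support, then $(NM)^{-1}\max H_N$ is within $O(1/L)$ of $F_N(L\bar\beta)/L$, uniformly in $N$. It therefore converges to $\lim_{L\to\infty}\varphi^*(L\bar\beta)/L$. By Theorem~\ref{thm:mix}(ii), for Rademacher factors this limit is the same as in $\mathbb Z_2$ synchronization.

\subsubsection{Sparse signals} Let $\sigma$ be a Bernoulli variable in Theorem~\ref{thm:mix}(iii), so that $\pP_0$ is the spike-and-slab prior, and let the signal strength $\theta$ be known. The condition $\rho\theta>\pi(\sqrt\theta+\log2)$ holds for all large $\theta$. In this range the estimated factors have macroscopic overlap with the span of the true factors. Yet all but a vanishing fraction of them have vanishing overlap with every individual factor.

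\subsubsection{The range of ranks} Theorem~\ref{thm:main} fails if $M=M_0\sim\alpha N$ with $\alpha>0$. Take the matched Rademacher model with $\theta<1$, for which the formula in Theorem~\ref{thm:mix}(i) equals $0$. Here $NM\,\E F_N$ is the relative entropy of the data with respect to pure noise. It is at least the sum of the relative entropies of the off-diagonal entries, whose laws tend to $\mathcal N(0,1+\alpha\theta)$. So $\liminf\E F_N>0$. Remark~\ref{rem:sharp} shows that the exponent in Theorem~\ref{thm:univ} is also sharp. We do not treat $M>M_0$ or priors that are not symmetric.

\section{Universality}\label{sec:univ}

We reduce Theorem~\ref{thm:univ} to Theorem~\ref{thm:main}. As in \cite{GKKZ}, we expand $g$ and then replace the noise entry by entry. At growing rank the error terms are not uniformly small, so we absorb them into a small change of $\bc$.

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
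Fix $\eps>0$. We have $|w_{ij}|,|w^0_{ij}|\le\delta:=C^2M_0/\sqrt N\to0$. Let $A_{ij}$ and $B_{ij}$ be $g_1(Y_{ij})$ and $g_2(Y_{ij})$, centered conditionally on $X^0$. Dropping the indices, Taylor's formula gives
\[
g(Y,w)-g(Y,0)=Aw+\bb w^0w+\frac\bc2w^2+\frac12Bw^2+O\big(\delta w^2+(w^0)^2|w|\big).
\]
For large $N$ the last term is at most $\eps w^2+O((w^0)^4/\eps)$, and $\E\sum_{i<j}(w_{ij}^0)^4=O(M_0^2)=o(N)$. View $B$ as a symmetric matrix with zero diagonal, and let $\circ$ be the entrywise product. Then
\[
\Big|\sum_{i<j}B_{ij}w_{ij}^2\Big|=\frac1{2N}\Big|\sum_{a,b}(x^a\circ x^b)^{\mathsf T}B\,(x^a\circ x^b)\Big|\le C^4M^2\|B\| .
\]
Since $\E\|B\|=O(\sqrt N)$ by \cite[Section 4.4]{Ver}, this is $o(NM)$ in mean, uniformly in $X$.

It remains to replace the $A_{ij}$. Consider any probability measure for $w$ on $[-\delta,\delta]$, with average $[\,\cdot\,]$, and let $f_\eps(t)=\log[e^{tw+\eps w^2}]$. The third derivative of $f_0$ is a third cumulant under the tilted measure. This and Jensen's inequality give
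\[
|f_0'''(t)|\le2\delta e^{2\delta|t|}[w^2],\qquad f_\eps(t)-f_0(t)\ge\eps e^{-2\delta|t|}[w^2].
\]
Given $X^0$, the variable $A_{ij}$ is bounded and centered, with variance $\beta^2+O(\delta)$. So the first bound gives $|\E f_0(A_{ij})-\E f_0(\beta z)|=O(\delta)[w^2]$. For large $N$, the second bound then gives
\[
\E f_0(A_{ij})\le\E f_\eps(\beta z),\qquad \E f_0(\beta z)\le\E f_\eps(A_{ij}).
\]
Apply this to the entries one at a time, with $[\,\cdot\,]$ the Gibbs average of the Hamiltonian from which the term $A_{ij}w_{ij}$ or $\beta z w_{ij}$ has been removed. The diagonal terms of \eqref{eq:H} contribute $O(M\sqrt N+MM_0)=o(NM)$. Therefore
\[
\E F_N(\beta,\bb,\bc-4\eps)-o(1)\le F_N(g)\le\E F_N(\beta,\bb,\bc+4\eps)+o(1).
\]
By \eqref{eq:F}, $\varphi^*$ is Lipschitz in $\bc$. Apply Theorem~\ref{thm:main} and let $\eps\to0$.
\end{proof}

\begin{rem}\label{rem:sharp}
The conclusion can fail when $\sqrt N\ll M=M_0\ll N$. Take Rademacher priors, the channel $Y=w^0+z$, and $g(y,w)=\tanh(y)\sin w-6(1-\cos w)$. Then $\beta,\bb\le1$ and $\bc=-6$. Averaging the partition function over $W$ gives $\varphi^*\le\beta^2/4+\bb/2+\bc/4\le-3/4$. Now let $M$ be a power of two, and let the rows of $X$ run cyclically through the rows of a Hadamard matrix. Only $O(N^2/M)=o(NM)$ of the $w_{ij}$ are nonzero, and $g$ is bounded. This one configuration gives $\liminf F_N(g)\ge-\log2>-3/4$.
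\end{rem}

\section{Upper bound}\label{sec:upper}

For $x\in[-C,C]^N$, put $H^{SK}(x)=(2N)^{-1/2}\sum_{i,j}W_{ij}x_ix_j$, and
\[
\cH(x)=\beta H^{SK}(x)+\frac{\bc}{4N}|x|^4,\qquad
\cH_\lambda(x)=\beta H^{SK}(x)-\frac{\beta^2}{4N}|x|^4+\lambda|x|^2 .
\]
The Hamiltonian splits over the columns as
\begin{equation}\label{eq:split}
H_N(X)=\sum_{a\le M}\Big(\cH(x^a)+\frac{\bb N}2|m(x^a)|^2\Big)+\frac{\bc N}4\sum_{a\ne b}R_{a,b}^2 .
\end{equation}
The last term is nonpositive. The upper bound comes from dropping it.

\subsection{One column in an external field}
For $h\in\R^N$, define
\[
Z(h)=\int e^{\cH(x)+h\cdot x}\,d\pP_X,\qquad Z_\lambda(h)=\int e^{\cH_\lambda(x)+h\cdot x}\,d\pP_X,
\]
and let $G_{\lambda,h}$ be the Gibbs measure of $Z_\lambda(h)$. We use the Parisi formula in the following known form.

\begin{theo}[{Parisi Formula, \cite[Proposition 2.1]{CI}}]\label{thm:parisi}
If the $h_i$ are i.i.d.\ with compactly supported law $\nu$, independent of $W$, then $N^{-1}\E\log Z_\lambda(h)\to\cP(\lambda,\nu)$.
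\end{theo}

In the notation of \cite{CI}, this is the case $\xi(a)=a^2$, $t=\beta^2/4$, $q=0$, with the linear observable $\lambda x^2+hx$. The passage from Ruelle cascades to \eqref{eq:pde} is in \cite[Section 2]{HBC}. Both sides are $C$-Lipschitz in $\nu$ for $d_1$, so the limit holds for every $\nu$ with a first moment.

We will use two standard facts. The first is concentration. Let $\mathsf Z$ be a partition function for one or two columns, restricted to a deterministic set of positive measure. Suppose its fields are sub-Gaussian and independent across sites. Then
\begin{equation}\label{eq:conc}
\pP\big(|\log\mathsf Z-\E\log\mathsf Z|\ge tN\big)\le4e^{-cNt^2},
\end{equation}
where $c>0$ depends only on $\beta$, $C$ and the sub-Gaussian norm. This follows from Gaussian concentration in $W$ and the martingale method in $h$, since $|\partial_{h_i}\log\mathsf Z|\le C$.

The second fact concerns one step $\Theta\mapsto\zeta^{-1}\log\E e^{\zeta\Theta}$ of the Parisi recursion, with $\zeta\in[0,1]$. If $\Theta$ depends on a parameter $\gamma$, the first two derivatives of the result are $\E'\partial_\gamma\Theta$ and $\E'\partial_\gamma^2\Theta+\zeta\Var'(\partial_\gamma\Theta)$. Here $\E'$ and $\Var'$ refer to the law tilted by $e^{\zeta\Theta}$. Hence the recursion preserves the inequality
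\begin{equation}\label{eq:second}
\partial_\gamma^2\Theta+(\partial_\gamma\Theta)^2\le C^4 .
\end{equation}

\begin{lem}[The Self-Overlap]\label{lem:self}
Let the $h_i$ be i.i.d.\ with sub-Gaussian law $\nu$. Then $N^{-1}\E\log Z(h)\to\cF(\nu)$. Moreover, there are $\lambda$ and $S$ such that
\begin{equation}\label{eq:lambdaS}
\cF(\nu)=\cP(\lambda,\nu)-\lambda S+\frac{\beta^2+\bc}4S^2
\end{equation}
and $\E G_{\lambda,h}\big(\big||x|^2/N-S\big|>\eps\big)\to0$ for every $\eps>0$.
\end{lem}

\begin{proof}
The function $\cP(\cdot,\nu)$ is convex, as a limit of convex functions. By \eqref{eq:second} applied to the parameter $\lambda$, it is also an infimum of functions with second derivative at most $C^4$. So it is differentiable. By \eqref{eq:conc} and the G\"artner--Ellis theorem \cite{DZ}, $|x|^2/N$ satisfies an almost sure large deviation principle under $G_{\lambda,h}$, and it concentrates at $\partial_\lambda\cP(\lambda,\nu)$. Varadhan's lemma gives the first claim, as in \cite{CI}.

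Let $I(s)=\inf_\lambda\{\cP(\lambda,\nu)-\lambda s\}$, which is concave and upper semicontinuous. Put $c=\beta^2+\bc$, let $S$ maximize $I(s)+cs^2/4$, and set $\lambda=cS/2$. For every $s$ and every $t\in(0,1)$,
\[
t\big(I(s)-I(S)\big)\le I(S+t(s-S))-I(S)\le-t\lambda(s-S)+O(t^2).
\]
Letting $t\to0$ shows that $S$ maximizes $I(s)+\lambda s$. By convex duality, $\cP(\lambda,\nu)=I(S)+\lambda S$ and $S=\partial_\lambda\cP(\lambda,\nu)$.
\end{proof}

\subsection{One column and many factors}
The next bound is a covering argument of the kind used for the Hopfield model with $o(N)$ patterns \cite{BGP}.

\begin{prop}[Upper Bound for One Column]\label{prop:upper}
If $M_0=o(N)$, then the positive part of
\[
\Delta_N=\frac1N\log\int\exp\Big(\cH(x)+\frac{\bb N}2|m(x)|^2-N\varphi(m(x))\Big)\,d\pP_X
\]
tends to $0$ in $L^1$.
\end{prop}

\begin{proof}
We always have $\Delta_N\le K(1+\|W\|/\sqrt N+\|X^0\|^2/N)$ for a constant $K$, and the right side is bounded in $L^2$. For a large constant $L$, the event $\|X^0\|\le L\sqrt N$ has probability tending to one \cite[Section 4.4]{Ver}. So we may work on this event, where $|m(x)|\le LC$.

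Let $\mathcal N$ be an $\eps$-net of the ball of radius $LC$ in $\R^{M_0}$, with $|\mathcal N|\le(3LC/\eps)^{M_0}=e^{o(N)}$. Note that $d_1(\nu_m,\nu_{m'})\le\bb\sqrt\rho\,|m-m'|$. So if $m\in\mathcal N$ and $|m(x)-m|\le\eps$, then
\[
\frac\bb2|m(x)|^2-\varphi(m(x))=\bb|m(x)|^2-\cF(\nu_{m(x)})\le\bb\, m\cdot m(x)-\cF(\nu_m)+K\eps .
\]
It follows that
\[
\Delta_N\le\max_{m\in\mathcal N}\Big\{\frac1N\log Z(\bb X^0m)-\cF(\nu_m)\Big\}+K\eps+o(1).
\]
The coordinates of $\bb X^0m$ are i.i.d.\ of law $\nu_m$, with sub-Gaussian norm bounded uniformly in $m$. By \eqref{eq:conc} and a union bound, we may replace each $\log Z$ by its expectation, at a cost $o(1)$ in $L^1$.

The laws $\nu_m$ with $|m|\le LC$, in all dimensions, have bounded second moments. So they form a totally bounded set for $d_1$. The functions $\nu\mapsto N^{-1}\E\log Z(h)$ are $C$-Lipschitz, so the convergence in Lemma~\ref{lem:self} is uniform on this set. Letting $N\to\infty$ and then $\eps\to0$ finishes the proof.
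\end{proof}

In the other direction, we have for every $m\in\R^{M_0}$
\begin{equation}\label{eq:linear}
\frac{\bb N}2|m(x)|^2\ge(\bb X^0m)\cdot x-\frac{\bb N}2|m|^2 .
\end{equation}

\begin{rem}\label{rem:rankone}
When $M=M_0=1$, Proposition~\ref{prop:upper}, inequality \eqref{eq:linear} and Lemma~\ref{lem:self} show that $\E F_N\to\max_r\varphi(r,e_1)$. This is the limit found in \cite{GKKZ}, written in dual form. With true prior $\Law(\xi_u)$, the limit becomes $\max_r\varphi(r,u)$.
\end{rem}

\section{Lower bound}\label{sec:lower}

We now show that the last term of \eqref{eq:split} can be made negligible at no cost.

\begin{prop}[Lower Bound of the Free Energy]\label{prop:lower}
For every finite vector $m\ne0$, $\liminf\E F_N(\bar\beta)\ge\varphi(m)$.
\end{prop}

Throughout this section $\nu=\nu_m$. It is symmetric, sub-Gaussian and different from $\delta_0$. We fix $\lambda$ and $S$ as in Lemma~\ref{lem:self}, and write $\cP=\cP(\lambda,\nu)$ and $G_h=G_{\lambda,h}$.

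\subsection{The Parisi minimizer}
We recall the standard properties of \eqref{eq:pde} from \cite{JT} and \cite[Section 2]{HBC}. When $\zeta$ is a step function, $\Phi$ is given by the Parisi recursion. In general it is the uniform limit of such solutions. Its $y$-derivatives of positive order are bounded and continuous, they depend continuously on $\mu$ in the supremum norm, and It\^o's formula applies. The same construction works for any terminal condition whose derivatives of positive order are bounded.

In our case $\Phi$ is even in $y$ and $|\Phi'|\le C$. Also $\Phi''>0$. Indeed, $v=\Phi''$ is positive at time $D$ and solves $\partial_tv+\frac{\beta^2}2v''+\beta^2\zeta\Phi'v'=-\beta^2\zeta v^2\le0$.

We need one comparison formula. Suppose that $\Psi$ solves the equation in \eqref{eq:pde} on $[0,T]$, and that $\bar\Psi$ solves it with right-hand side $-f(t,y)$ in place of $0$. Their difference solves a linear equation, so
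\begin{equation}\label{eq:compare}
(\bar\Psi-\Psi)(0,y)=\E\Big[(\bar\Psi-\Psi)(T,Y_T)+\int_0^Tf(t,Y_t)\,dt\Big],
\end{equation}
where $Y_0=y$, $dY_t=\frac{\beta^2}2\zeta(t)(\bar\Psi'+\Psi')(t,Y_t)\,dt+\beta\,dB_t$, and $B$ is a Brownian motion.

\begin{lem}[Optimality at the Bottom of the Support]\label{lem:min}
The infimum defining $\cP$ is attained by a measure $\mu$ on $[0,C^2]$. If $q$ is the smallest point of its support and $h\sim\nu$, then
\[
\E\,\Phi'\big(q,h+\beta\sqrt q\,z\big)^2\le q .
\]
\end{lem}

\begin{proof}
Let $\mu$ and $\tilde\mu$ be two measures on $[0,D]$. Apply \eqref{eq:compare} with $\Psi=\Phi_{\mu,\lambda}$ and $\bar\Psi=\Phi_{\tilde\mu,\lambda}$, and use $\int t^2d\mu=D^2-2\int_0^D t\zeta(t)\,dt$. This gives
\begin{equation}\label{eq:variation}
\cP(\tilde\mu,\lambda,\nu)-\cP(\mu,\lambda,\nu)=\frac{\beta^2}2\int_0^D(\tilde\zeta-\zeta)(t)\Big(\E\,\Phi_{\tilde\mu,\lambda}'(t,Y_t)^2-t\Big)dt,\qquad Y_0\sim\nu .
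\end{equation}
The last factor is nonpositive for $t\ge C^2$. So moving all mass above $C^2$ to $C^2$ does not increase the functional. By continuity and compactness, there is a minimizer $\mu$ on $[0,C^2]$.

If $q=C^2$, the inequality is trivial. Otherwise take $\tilde\zeta=\zeta\mathbf 1_{[q+\eps,\infty)}$ in \eqref{eq:variation}. Since $\zeta>0$ to the right of $q$, minimality gives some $t\in[q,q+\eps]$ with $\E\,\Phi_{\tilde\mu,\lambda}'(t,Y_t)^2\le t$. The drift of $Y$ is bounded and vanishes before time $q$. Letting $\eps\to0$ proves the claim.
\end{proof}

From now on, $D=C^2$.

\subsection{Chaos in the external field}
We call a pair of random variables $(h^1,h^2)$ \emph{orthogonal} if both have law $\nu$ and
\begin{equation}\label{eq:orth}
\E f(h^1)f(h^2)=0\qquad\text{for every bounded odd measurable }f.
\end{equation}
Independent copies are orthogonal. If $(h^1,h^2)$ is orthogonal, then so is $(h^1,-h^2)$, and $h^1\ne h^2$ with positive probability. We use the same letters for the vectors in $\R^N$ whose coordinate pairs are i.i.d.\ copies of $(h^1,h^2)$.

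\begin{prop}[Exponential Chaos]\label{prop:chaos}
Let $(h^1,h^2)$ be orthogonal. For every $\eps>0$ there is $c>0$ such that, for large $N$,
\[
\E\,G_{h^1}\otimes G_{h^2}\big(|R_{1,2}|\ge\eps\big)\le e^{-cN}.
\]
\end{prop}

For Ising spins, results of this type are due to W.-K.~Chen \cite{WKChen}. We need general spins and dependent fields, so we give the proof. It rests on the two-replica form \cite{Tal} of Guerra's bound \cite{Guerra}.

Fix $\tau\in(0,D]$ and $\delta>0$. Let $Z_{\tau,\delta}$ be the part of $Z_\lambda(h^1)Z_\lambda(h^2)$ coming from $\{|R_{1,2}-\tau|\le\delta\}$. Given $\mu$ on $[0,D]$, $\gamma\in\R$, and scalars $h^1,h^2$, write $\Phi_a(t,y)=\Phi(t,h^a+y)$. Let $\Psi$ solve the equation in \eqref{eq:pde} on $[0,\tau]$, with terminal condition
\begin{equation}\label{eq:Psi}
2\Psi(\tau,\cdot)=\big(\Phi_1+\Phi_2+\gamma\,\Phi_1'\Phi_2'\big)(\tau,\cdot)+\frac{C^4\gamma^2}2 .
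\end{equation}

\begin{lem}[Two-Replica Bound]\label{lem:GT}
For all $\mu$ and $\gamma$,
\[
\frac1N\E\log Z_{\tau,\delta}\le2\,\E\Psi(0,0)+\frac{\beta^2}2\int t^2d\mu-\gamma\tau+|\gamma|\delta+\frac{\beta^2\delta^2}2 .
\]
\end{lem}

\begin{proof}
By continuity, we may assume that $\zeta$ takes strictly increasing values in $(0,1)$ on the intervals $[t_l,t_{l+1})$ of a partition of $[0,D)$, and that $\tau$ is one of the endpoints.

Let $Q=(R_{a,b})_{a,b\le2}$. The exponent in $Z_{\tau,\delta}$ equals
\[
\beta\big(H^{SK}(x^1)+H^{SK}(x^2)\big)-\frac{\beta^2N}4\|Q\|_F^2+V+N\Big(\frac{\beta^2}2R_{1,2}^2-(\beta^2\tau+\gamma)R_{1,2}\Big),
\]
where $V=\sum_a(\lambda|x^a|^2+h^a\cdot x^a)+(\beta^2\tau+\gamma)\,x^1\cdot x^2$. On $\{|R_{1,2}-\tau|\le\delta\}$, the last bracket is at most
\begin{equation}\label{eq:bracket}
-\frac{\beta^2\tau^2}2-\gamma\tau+|\gamma|\delta+\frac{\beta^2\delta^2}2 .
\end{equation}
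We use this bound and then remove the constraint. Define
\[
\Pi(t)=\begin{pmatrix}t&\min(t,\tau)\\ \min(t,\tau)&t\end{pmatrix},\qquad
\hat\zeta=\tfrac12\zeta\,\mathbf 1_{[0,\tau)}+\zeta\,\mathbf 1_{[\tau,D)} .
\]
Let $(v_\alpha)$ be the Ruelle cascade with parameters $\hat\zeta(t_l)$; see \cite[Chapter 2]{Pan}. Let $\mathsf z_i(\alpha)\in\R^2$, $i\le N$, and $\mathsf y(\alpha)\in\R$ be independent centered Gaussian processes, with covariances $\Pi(t_{\alpha\wedge\alpha'})$ and $\frac12\|\Pi(t_{\alpha\wedge\alpha'})\|_F^2$. For $s\in[0,1]$, put
\[
\mathcal G_s=\sqrt s\,\beta\Big(H^{SK}(x^1)+H^{SK}(x^2)+\sqrt N\mathsf y(\alpha)\Big)+\sqrt{1-s}\,\beta\sum_i\mathsf z_i(\alpha)\cdot(x_i^1,x_i^2),
\]
and let $\phi(s)=N^{-1}\E\log\sum_\alpha v_\alpha\int\exp(\mathcal G_s-\frac12\Var\mathcal G_s+V)\,d\pP_X$.

Let $Q^{\times}$ be the $2\times2$ overlap matrix between two replicas of $(x^1,x^2)$. In the Gaussian integration by parts, the subtracted variance cancels the diagonal terms, and we get
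\[
\phi'(s)=-\frac{\beta^2}4\E\big\langle\|Q^{\times}-\Pi(t_{\alpha\wedge\alpha'})\|_F^2\big\rangle_s\le0 .
\]
Both endpoints are computed by \cite[Theorem 2.9]{Pan}. At $s=1$, $\phi$ is the unconstrained free energy that we want to bound, minus
\[
\frac{\beta^2}4\Big(\|\Pi(D)\|_F^2-\int_0^D\hat\zeta\,d\|\Pi\|_F^2\Big)=\frac{\beta^2\tau^2}2+\frac{\beta^2}2\int t^2d\mu .
\]
The first term on the right cancels the first term of \eqref{eq:bracket}. At $s=0$ we have $\phi(0)=\E\Theta(0,h^1,h^2)$. Here $\Theta$ is obtained by the recursion with exponents $\hat\zeta$ and Gaussian increments of covariance $\beta^2d\Pi$, starting from
\[
\Theta(D,y_1,y_2)=\log\iint e^{y_1x_1+y_2x_2+(\lambda-\beta^2D/2)(x_1^2+x_2^2)+\gamma x_1x_2}\,d\pP_X(x_1)\,d\pP_X(x_2).
\]

On $[\tau,D]$ the two increments are independent. So at $\gamma=0$ the tilted laws factorize, and
\[
\Theta(\tau,y_1,y_2)=\Phi(\tau,y_1)+\Phi(\tau,y_2),\qquad\partial_\gamma\Theta(\tau,y_1,y_2)=\Phi'(\tau,y_1)\Phi'(\tau,y_2).
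\]
With \eqref{eq:second}, this gives $\Theta(\tau,h^1+y,h^2+y)\le2\Psi(\tau,y)$ for every $\gamma$. On $[0,\tau]$ the two increments are equal. The recursion is monotone, and running it on $2\Psi$ with exponent $\zeta/2$ is the same as running it on $\Psi$ with exponent $\zeta$. Hence $\Theta(0,h^1,h^2)\le2\Psi(0,0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chaos}]
Take $\mu$ and $q$ from Lemma~\ref{lem:min}. We claim that for each $\tau\in(0,D]$ there is $\gamma$ such that
\begin{equation}\label{eq:gap}
2\,\E\Psi(0,0)-\gamma\tau<2\,\E\Phi(0,h^1).
\end{equation}

\emph{Case $\tau>q$.} Take $\gamma=0$. The function $\bar\Psi=(\Phi_1+\Phi_2)/2$ agrees with $\Psi$ at time $\tau$. It solves the equation in \eqref{eq:pde} with right-hand side $-f$, where
\[
f=\frac{\beta^2}8\zeta(t)\,(\Phi_1'-\Phi_2')^2\ge0 .
\]
Since $\Phi''>0$, we have $f>0$ for $t\in(q,\tau)$ whenever $h^1\ne h^2$. This has positive probability, so \eqref{eq:compare} gives \eqref{eq:gap}.

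\emph{Case $\tau\le q$.} Now $\zeta=0$ on $[0,q)$, so the equation there is the heat equation. By \eqref{eq:Psi},
\[
2\,\E\Psi(0,0)=2\,\E\Phi(0,h^1)+\gamma\Gamma+\frac{C^4\gamma^2}2,\qquad
\Gamma=\E\prod_{a=1,2}\Phi'\big(q,h^a+\beta\sqrt q\,z_a\big),
\]
where $z_1,z_2$ are standard Gaussians with correlation $\tau/q$. Let $c_n(h)$ be the coefficients of $z\mapsto\Phi'(q,h+\beta\sqrt q z)$ in the orthonormal Hermite basis. Then
\[
\Gamma=\sum_{n\ge0}(\tau/q)^n\,\E c_n(h^1)c_n(h^2).
\]
The function $c_0$ is bounded and odd, so the term $n=0$ vanishes by \eqref{eq:orth}. It is also strictly increasing, so $\E c_0(h^1)^2>0$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:min},
\[
\Gamma\le\frac\tau q\sum_{n\ge1}\E c_n(h^1)^2\le\frac\tau q\big(q-\E c_0(h^1)^2\big)<\tau .
\]
The choice $\gamma=(\tau-\Gamma)/C^4$ gives \eqref{eq:gap}.

By Lemma~\ref{lem:GT} and \eqref{eq:gap}, each $\tau\in[\eps,D]$ has a $\delta>0$ such that $\sup_NN^{-1}\E\log Z_{\tau,\delta}<2\cP$. Cover $[\eps,D]$ by finitely many of these intervals. Theorem~\ref{thm:parisi} and \eqref{eq:conc} then give the required bound for the event $R_{1,2}\ge\eps$. For $R_{1,2}\le-\eps$, replace $(x^2,h^2)$ by $(-x^2,-h^2)$.
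\end{proof}

\subsection{Avoiding a subspace}
Let $\bar G=\E_hG_h$ be the Gibbs measure averaged over the field, so that $\bar G$ depends only on $W$. For $v\in\R^N$, let $\clip(v)$ be the vector obtained by truncating each coordinate to $[-1,1]$.

\begin{lem}[No Subspace Attracts the Gibbs Measure]\label{lem:spread}
For every $\eta>0$ there is $c>0$ such that the following holds with $W$-probability tending to one. For every subspace $V\subset\R^N$ of dimension at most $M$,
\[
\bar G\Big(\sup_{v\in V}x\cdot\clip(v)>\eta N\Big)\le e^{-cN}.
\]
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:chaos} to independent fields and use Markov's inequality. For some $c'>0$, with probability tending to one,
\[
\bar G^{\otimes2}(R_{1,2}\ge\eta^2/8)\le e^{-c'N}.
\]
We work on this event. Fix any $w\in[-1,1]^N$, let $A=\{x:x\cdot w\ge\eta N/2\}$, and suppose that $\bar G(A)>0$. The barycenter of $\bar G(\cdot\mid A)$ lies in $A$, so its squared norm is at least $\eta^2N/4$. Thus two independent samples from $\bar G(\cdot\mid A)$ have mean overlap at least $\eta^2/4$. Their overlap is then at least $\eta^2/8$ with probability at least $\eta^2/(8C^2)$. Hence
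\begin{equation}\label{eq:cap}
\bar G(A)^2\le8C^2\eta^{-2}e^{-c'N}\qquad\text{for all }w\in[-1,1]^N .
\end{equation}

Let $T$ be a finite grid in $[-1,1]$, containing $\pm1$, of mesh at most $\eta/(2C)$. The pattern $(\mathbf 1\{v_i>t\})_{i\le N,\,t\in T}$ determines $\clip(v)$ up to $\eta/(2C)$ in the supremum norm. These are the signs of $N|T|$ affine functions on $V$. So the number of patterns is at most
\[
\sum_{j\le M}\binom{N|T|}{j}\le\Big(\frac{eN|T|}M\Big)^M=e^{o(N)} .
\]
Choose one vector $w=\clip(v)$ for each pattern, and sum the bounds on $\bar G(A)$ given by \eqref{eq:cap}.
\end{proof}

A small projection on $V$ is still far from what we need. The next deterministic lemma removes the projection almost entirely.

\begin{lem}[Orthogonalization by Sign Changes]\label{lem:flip}
Let $U\in[-C,C]^{N\times d}$ with $d\le M$, and let $V$ be its column span. Suppose that $x\in[-C,C]^N$ satisfies $\sup_{v\in V}x\cdot\clip(v)\le\eta N$. Then there is $s\in\{-1,1\}^N$, with $s_i=1$ whenever $x_i=0$, such that
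\[
\sum_{i:\,s_i=-1}|x_i|\le\frac32\eta N,\qquad |U^{\mathsf T}(s\circ x)|^2\le3C^4NM .
\]
\end{lem}

\begin{proof}
Consider the minimum of $\sum_i|x_i|(1-\omega_i)$ over $\omega\in[0,1]^N$ such that $\omega\circ x\perp V$. The point $\omega=0$ is feasible. By linear programming duality, the minimum equals
\[
\sup_{v\in V}\ \min_{\omega\in[0,1]^N}\sum_i\big(|x_i|(1-\omega_i)+\omega_ix_iv_i\big)
=\sup_{v\in V}\sum_i\min(|x_i|,x_iv_i)\le\sup_{v\in V}x\cdot\clip(v)\le\eta N .
\]
Take a minimizer with $\omega_i=1$ whenever $x_i=0$. Choose independent signs $s_i$ with means $\omega_i$. The mean of $\sum_{s_i=-1}|x_i|$ is at most $\eta N/2$. The vector $U^{\mathsf T}(s\circ x)$ is centered, so its mean squared norm is at most $\sum_{i,j}U_{ij}^2x_i^2\le C^4NM$. By Markov's inequality, each of the two required bounds fails with probability at most $1/3$.
\end{proof}

\subsection{Adding a block of columns}
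Fix an integer $k$. Let $h^1,\dots,h^k\in\R^N$ be fields such that the vectors $(h_i^1,\dots,h_i^k)$ are i.i.d.\ in $i$, each $h_i^a$ has law $\nu$, and each pair $(h^a_i,h^b_i)$ with $a\ne b$ is orthogonal. For $U$ as in Lemma~\ref{lem:flip}, define
\begin{equation}\label{eq:ZU}
Z_U=\int\exp\bigg(\sum_{a\le k}\Big(\cH(x^a)+h^a\cdot x^a+\frac{\bc}{2N}|U^{\mathsf T}x^a|^2\Big)+\frac{\bc N}2\sum_{a<b\le k}R_{a,b}^2\bigg)d\pP_X .
\end{equation}
This is the partition function of $k$ new columns in the presence of the earlier columns $U$. Since $\pP_X$ is centered, Jensen's inequality gives, for any fields,
\begin{equation}\label{eq:crude}
\log Z_U\ge-K\big(N+\sqrt N\|W\|\big).
\end{equation}
Here and below, $K$ denotes constants that do not depend on $N$, $U$ or $\eps$.

\begin{prop}[Cost of One Block]\label{prop:block}
We have
\[
\liminf_{N\to\infty}\frac1N\E_W\inf_U\E_h\log Z_U\ge k\,\cF(\nu).
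\]
\end{prop}

The infimum is inside the average over $W$, so $U$ may depend on the noise in any way.

\begin{proof}
Fix $\eps\in(0,1/6)$ and put $G=G_{h^1}\otimes\dots\otimes G_{h^k}$. With probability tending to one,
\begin{equation}\label{eq:typical}
\|W\|\le3\sqrt N,\qquad|h^a|\le K\sqrt N,\qquad\log Z_\lambda(h^a)\ge N(\cP-\eps)\quad\text{for all }a\le k .
\end{equation}
Let $V$ be the column span of $U$. For $\kappa>0$, let $A$ be the set of $(x^1,\dots,x^k)$ such that, for all $a$ and all $b\ne a$:
\begin{enumerate}
\item $|R_{a,a}-S|\le\eps$ and $|R_{a,b}|\le\eps$;
\item at most $\eps N$ coordinates of $x^a$ satisfy $0<|x^a_i|\le\kappa$;
\item $\sup_{v\in V}x^a\cdot\clip(v)\le\eps\kappa N$.
\end{enumerate}

Condition (1) has $\E G$-probability tending to one, by Lemma~\ref{lem:self} and Proposition~\ref{prop:chaos}. On \eqref{eq:typical}, the density of $G_{h^a}$ with respect to the prior is at most $e^{KN}$. So (2) fails with $G$-probability at most $k\,e^{KN}2^N\pP_X(0<|x|\le\kappa)^{\eps N}$. We fix $\kappa$ so small that this tends to zero. These two conditions do not involve $U$. Condition (3) is controlled uniformly in $U$ by Lemma~\ref{lem:spread}.

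Consequently, there is an event depending only on $W$, with probability tending to one, on which the following holds uniformly in $U$. With $h$-probability $1-o(1)$, we have both \eqref{eq:typical} and $G(A)\ge1/2$. We now bound $Z_U$ in this situation.

Let $(x^a)_{a\le k}\in A$. Lemma~\ref{lem:flip} gives sign vectors $s^a$ with
\begin{equation}\label{eq:orthog}
|U^{\mathsf T}(s^a\circ x^a)|^2\le3C^4NM\qquad\text{for all }a\le k .
\end{equation}
Each $s^a$ has at most $\frac32\eps N$ minus signs at coordinates with $|x_i^a|>\kappa$. By (2), it has at most $3\eps N$ minus signs in total. The number of $k$-tuples of such sign vectors is at most $e^{K\sqrt\eps N}$. So there is one tuple $(s^a)$ for which the set $A'\subset A$ where \eqref{eq:orthog} holds satisfies
\[
G(A')\ge\tfrac12e^{-K\sqrt\eps N}.
\]

The map $x^a\mapsto s^a\circ x^a$ preserves the prior and the norm, and it moves $x^a$ by at most $2C\sqrt{3\eps N}$. By \eqref{eq:typical}, it changes $\cH(x^a)+h^a\cdot x^a$ by at most $K\sqrt\eps N$. It changes each $R_{a,b}$ by at most $K\eps$. By \eqref{eq:orthog}, the penalty involving $U$ is $O(M)=o(N)$ on the image of $A'$. Finally, by (1), on $A'$ we have
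\[
\cH(x^a)\ge\cH_\lambda(x^a)+N\Big(\frac{\beta^2+\bc}4S^2-\lambda S-K\eps\Big).
\]
Restrict the integral \eqref{eq:ZU} to the image of $A'$ and change variables. Using \eqref{eq:lambdaS}, we obtain
\begin{align*}
\log Z_U&\ge\log G(A')+\sum_{a\le k}\log Z_\lambda(h^a)+Nk\Big(\frac{\beta^2+\bc}4S^2-\lambda S\Big)-K\sqrt\eps N-o(N)\\
&\ge Nk\,\cF(\nu)-K\sqrt\eps N-o(N).
\end{align*}
By \eqref{eq:crude}, the exceptional events contribute at least $-o(N)$. Let $N\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{Packing the mixtures}
Each estimated factor must now receive its own copy of the mixture $m$. Copies with disjoint supports would use too many true factors when $M$ is close to $M_0$. The following construction uses one true factor per copy.

\begin{lem}[Orthogonal Mixtures]\label{lem:cliff}
Let $m\in\R^n$ and $k=2^n$. There are $m^1,\dots,m^k\in\R^k$, each a signed permutation of $(m,0,\dots,0)$, such that the variables $h^a=\bb\sum_{j\le k}m^a_j\xi_j$ are pairwise orthogonal.
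\end{lem}

\begin{proof}
Index the vectors and their coordinates by $(\mathbb Z/2\mathbb Z)^n$, with basis $e_1,\dots,e_n$. Set
\[
h^a=\bb\sum_{l\le n}(-1)^{a_1+\dots+a_{l-1}}\,m_l\,\xi_{a+e_l}.
\]
Let $a\ne b$. The variables $h^a$ and $h^b$ are independent unless $b=a+e_l+e_{l'}$ for some $l<l'$. In that case they share exactly the two variables $\xi=\xi_{a+e_l}=\xi_{b+e_{l'}}$ and $\xi'=\xi_{a+e_{l'}}=\xi_{b+e_l}$. Passing from $a$ to $b$ keeps the sign in front of $m_l$ and reverses the sign in front of $m_{l'}$. Therefore, for some constants $\alpha,\alpha'$,
\[
h^a=\alpha\xi+\alpha'\xi'+\omega,\qquad h^b=\alpha\xi'-\alpha'\xi+\omega',
\]
where $\omega,\omega'$ are i.i.d., symmetric and independent of $\xi,\xi'$. The map $(\xi,\xi',\omega,\omega')\mapsto(\xi',-\xi,\omega',-\omega)$ preserves the law and sends $(h^a,h^b)$ to $(h^b,-h^a)$. For odd $f$, this gives $\E f(h^a)f(h^b)=-\E f(h^a)f(h^b)$.
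\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $m\in\R^n$ and $k=2^n$. Divide the columns of $X$, and those of $X^0$, into consecutive blocks of size $k$. The last block of each may be shorter. Put $J=\lfloor M_0/k\rfloor$.

For $a\le\min(M,Jk)$, Lemma~\ref{lem:cliff} gives a vector $m^a\in\R^{M_0}$ supported on the block containing $a$, with $|m^a|=|m|$. For $Jk<a\le M$, put $m^a=0$. There are fewer than $k$ columns of this second kind, and there are none unless $M>M_0-k$. Since $M_0\to\infty$, their number is $o(M)$. Set $h^a=\bb X^0m^a$. Fields in different blocks are independent.

Let $X_{<j}$ be the matrix of the columns that precede block $j$. Let $H_j$ be the exponent in \eqref{eq:ZU} for block $j$, with $U=X_{<j}$, and let $Z_j(X_{<j})$ be the corresponding integral. By \eqref{eq:split} and \eqref{eq:linear},
\[
H_N(X)\ge\sum_jH_j-\frac{\bb}2NM|m|^2 .
\]
Define a probability measure $\mathbb Q$ by sampling the blocks in order, block $j$ with density $e^{H_j}/Z_j(X_{<j})$ with respect to the prior. By Jensen's inequality,
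\[
\log\int e^{\sum_jH_j}d\pP_X=\log\E_{\mathbb Q}\prod_jZ_j(X_{<j})\ge\sum_j\E_{\mathbb Q}\log Z_j(X_{<j}).
\]
The $\mathbb Q$-law of $X_{<j}$ depends only on $W$ and on the fields of the earlier blocks. In particular it is independent of the fields of block $j$. Therefore
\[
\E\,\E_{\mathbb Q}\log Z_j(X_{<j})\ge\E_W\inf_U\E_h\log Z_j(U).
\]
Apply Proposition~\ref{prop:block} to the blocks $j\le J$, with the size of the block in place of $k$. Apply \eqref{eq:crude} to the remaining block, if there is one. We conclude that
\[
\liminf_{N\to\infty}\E F_N\ge\cF(\nu_m)-\frac\bb2|m|^2=\varphi(m).\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:overlap}}\label{sec:proofmain}

By \eqref{eq:split} and the definition of $\cD$, the function $H_N+N\cD$ is a sum of identical one-column terms. Integrating gives the exact identity
\begin{equation}\label{eq:identity}
F_N+\frac1{NM}\log\langle e^{N\cD}\rangle=\varphi^*+\Delta_N .
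\end{equation}
Since $\cD\ge0$, Proposition~\ref{prop:upper} gives $\E(F_N-\varphi^*)_+\to0$. Proposition~\ref{prop:lower} and the continuity of $\varphi$ give $\liminf\E F_N\ge\varphi^*$. Together these prove Theorem~\ref{thm:main}.

Returning to \eqref{eq:identity}, we see that the nonnegative variable $(NM)^{-1}\log\langle e^{N\cD}\rangle$ tends to $0$ in $L^1$. The two claims of Theorem~\ref{thm:overlap} follow from Jensen's and Markov's inequalities.

\begin{proof}[Proof of Corollary~\ref{cor:mse}]
The function $\E F_N$ is convex in $\bar\beta$. So its gradient converges to that of $\varphi^*$ at every point of differentiability. Direct differentiation and Gaussian integration by parts give
\begin{gather*}
\partial_{\bb}\E F_N=\frac{\E\langle\|X^{\mathsf T}X^0\|_F^2\rangle}{2MN^2},\qquad
\partial_{\bc}\E F_N=\frac{\E\langle\|XX^{\mathsf T}\|_F^2\rangle}{4MN^2},\\
\partial_\beta\E F_N=\frac{\beta}{2MN^2}\,\E\Big(\langle\|XX^{\mathsf T}\|_F^2\rangle-\|\langle XX^{\mathsf T}\rangle\|_F^2\Big).
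\end{gather*}
Also $(MN^2)^{-1}\E\|X^0(X^0)^{\mathsf T}\|_F^2\to\rho^2$. Expanding the square in the statement gives the result.
\end{proof}

\section{Proof of Theorem~\ref{thm:mix}}\label{sec:proofmix}

Let $f(r,u)\ge0$ be continuous, be $O(1+r^2)$, and vanish at every maximizer of $\varphi$. By compactness, for each $\eps>0$ there is $K$ such that $f\le\eps+K(\varphi^*-\varphi)$. So by Theorem~\ref{thm:overlap}, the average of $f$ over the columns tends to $0$ under $\E\langle\cdot\rangle$. We apply this to $f=r^2(1-u_1^2)$, whose average is $\Tot-\Top$, and to $f=r^2u_1^2$, whose average is $\Top$. It remains to locate the maximizers with $r>0$.

\subsection{The matched model}
Here $\beta^2+\bc=0$, so $\cF(\nu)=\cP(0,\nu)$. Fix $r>0$, and let $Y_u=\sqrt{\theta r}\,\xi_u+z'$ with $z'$ an independent standard Gaussian. The likelihood ratio of $Y_{e_1}$ with respect to $z'$ is
\[
\ell(y)=\int e^{\sqrt{\theta r}\,yx-\theta rx^2/2}\,d\pP_0(x).
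\]
Choose $\mu=\delta_r$ in the Parisi functional, and write $\KL$ for the relative entropy between laws. We get
\[
\varphi(r,u)\le\E\log\ell(Y_u)-\frac{\theta r^2}4=\KL(Y_u\,\|\,z')-\KL(Y_u\,\|\,Y_{e_1})-\frac{\theta r^2}4 .
\]

If $u$ is a finitely supported unit vector, then $Y_u$ has the law of $\sum_ku_kY^k$, where the $Y^k$ are independent copies of $Y_{e_1}$. By the entropy power inequality \cite{DCT}, its entropy is at least that of $Y_{e_1}$. The two variances are equal. Hence
\[
\KL(Y_u\,\|\,z')\le\KL(Y_{e_1}\,\|\,z')=\psi(\theta r).
\]
By lower semicontinuity of the relative entropy, this extends to all $u\in\cU$. Thus
\[
\varphi(r,u)\le\psi(\theta r)-\frac{\theta r^2}4-\KL(Y_u\,\|\,Y_{e_1}).
\]

By Remark~\ref{rem:rankone} and the rank-one replica symmetric formula \cite{LM}, we have $\max_r\varphi(r,e_1)=\max_r\{\psi(\theta r)-\theta r^2/4\}$. This proves the formula for $\varphi^*$. It also shows that, at a maximizer with $r>0$, the variables $Y_u$ and $Y_{e_1}$ have the same law. So $\xi_u$ has law $\pP_0$. As $\pP_0$ is symmetric and not Gaussian, it has a nonzero cumulant of some order $2j\ge4$. Comparing these cumulants gives $\sum_ku_k^{2j}=1$, that is, $u=e_1$. This proves (i).

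\subsection{The Rademacher prior}
Let $\pP_X$ be uniform on $\{-1,1\}$. Then $\cF(\nu)=\cP(0,\nu)+(\beta^2+\bc)/4$, and $\Phi(D,\cdot)$ is $\log\cosh$ up to a constant. We use the following inequality of Griffiths--Hurst--Sherman type.

\begin{lem}\label{lem:ghs}
For every $\mu$, the function $s\mapsto\Phi_{\mu,0}(0,\sqrt s)$ is strictly concave on $[0,\infty)$.
\end{lem}

\begin{proof}
The function $w=\Phi'''$ solves the linear equation
\[
\partial_tw+\frac{\beta^2}2w''+\beta^2\zeta\Phi'w'+3\beta^2\zeta\Phi''w=0,
\]
whose coefficients are bounded. It vanishes at $y=0$ because $\Phi$ is even, and $w(D,y)<0$ for $y>0$. The Feynman--Kac formula, for the diffusion killed at $0$, gives $w(0,y)<0$ for $y>0$. So $\Phi'(0,\cdot)$ is strictly concave on $[0,\infty)$ and vanishes at $0$. Hence $\Phi'(0,y)/y$ is strictly decreasing, which is the claim.
\end{proof}

For (ii), fix $r>0$ and $u\ne e_1$. We have $\E\xi_u^2=1$ and $\E\xi_u^4=3-2\sum_ku_k^4>1$, so $\xi_u^2$ is not constant. Let $\mu$ be a minimizer for the field $\bb r\xi_1$, as in Lemma~\ref{lem:min}. By Lemma~\ref{lem:ghs} and Jensen's inequality,
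\[
\E\Phi_{\mu,0}(0,\bb r\xi_u)<\Phi_{\mu,0}(0,\bb r).
\]
Using $\mu$ as a trial measure for $u$ gives $\varphi(r,u)<\varphi(r,e_1)$. This proves (ii).

For (iii), fix $r>0$ and $u\ne0$. The variable $\xi_u$ has the law of $\sigma_uz$, where
\[
\sigma_u^2=\sum_ku_k^2\sigma_k^2+\rho(1-|u|^2)
\]
and the $\sigma_k$ are independent copies of $\sigma$. The variable $\sigma_u^2$ has mean $\rho$ and is not constant. Let $\mu$ be a minimizer for the Gaussian field $\bb r\sqrt\rho\,z$. By Lemma~\ref{lem:ghs}, the function $s\mapsto\E\Phi_{\mu,0}(0,\bb r\sqrt s\,z)$ is strictly concave. Jensen's inequality again gives
\begin{equation}\label{eq:strict}
\varphi(r,u)<\varphi(r,0)\qquad(r>0,\ u\ne0).
\end{equation}
This proves the first two claims of (iii).

Finally, suppose that $\rho\bb>\pi(\beta+\log2)$. The norm of $W+W^{\mathsf T}$ is $(2\sqrt2+o(1))\sqrt N$, so $\max H^{SK}\le(1+o(1))N$. Hence the value of $\varphi$ at $r=0$ is at most $\beta+\bc/4$. On the other hand, $\log Z(h)$ is convex in $W$, so
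\[
\cF(\nu)\ge\int\log\cosh h\,d\nu(h)+\frac\bc4\ge\int|h|\,d\nu(h)-\log2+\frac\bc4 .
\]
Taking $u=0$ and $r=\sqrt{2\rho/\pi}$ gives
\[
\varphi^*\ge\frac{\rho\bb}\pi-\log2+\frac\bc4>\beta+\frac\bc4 .
\]
So the compact set of maximizers lies in $\{r\ge r_0\}$ for some $r_0>0$. The observation at the start of this section, with $f=(r_0^2-r^2)_+$, gives $\liminf\E\langle\Tot\rangle\ge r_0^2$. By \eqref{eq:strict}, no maximizer has $u=e_1$, so $\max_r\varphi(r,e_1)<\varphi^*$. \qed

\end{document}
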